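# Contour-improved LCSR's for the $\gamma^*\gamma\to\pi$ process at low $Q^2$: renormalization-group summation without calibration and complete NNLO corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a renormalization-group (RG) summed lightcone sum rule for the $\gamma^*\gamma\to\pi^0$ transition form factor that holds at any loop order and needs no model of the coupling in the infrared. Each partial wave of the sum rule reduces to an integral along a complex arc of radius $Q^2+s_0$, where $s_0$ is the duality threshold. The Landau singularity is never met, and the QCD asymptotics follows without a calibration condition. We obtain the complete $O(\alpha_s^2)$ spectral density of all waves in closed form, normalize the lowest wave at four loops, and relate the next one to the second Gegenbauer moment at two loops. We also derive the RG summation of the twist-four term, including its three-particle part. No fit to data is performed.

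## 1 Introduction

This paper deals with the transition form factor (TFF) of the process $\gamma^*(Q^2)\gamma(q^2\sim0)\to\pi^0$ at the low momenta measured by BESIII [1]. We work with lightcone sum rules (LCSR's) [2,3]. In fixed-order perturbation theory (FOPT), their spectral density is known at next-to-leading order (NLO) and partly at the following order (NNLO) [4].

Ayala, Mikhailov, Pimikov and Stefanis [5–7] combined LCSR's with RG summation, using fractional analytic perturbation theory (FAPT) [8]. Their scheme describes the low-$Q^2$ data well but has three limitations:

- The couplings are modified in the infrared and must be calibrated by hand to preserve the asymptotic limit.
- It is implemented with one-loop evolution and only the $\beta_0$ part of the two-loop coefficient function.
- The summation of the three-particle twist-four term is assumed, and Ref. [7] leaves its derivation open.

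The coefficient function for one real photon is now known at two [9] and three loops [10], and that for two virtual photons at two loops [11,12]. Analytic couplings have also been applied to the real-photon formula [13]. To our knowledge, no LCSR with the complete two-loop spectral density has been given.

We remove all three limitations. Two earlier ideas are essential. One is the conformal partial-wave expansion of Müller [14] and of Melić, Müller and Passek-Kumerički [15], which is exact at fixed coupling. The other is contour improvement (CI), known from $\tau$ decays [16]. Our new step is a form of the partial waves that is exact for a running coupling. From it follow the spectral density (11) and the CI/LCSR (13).

Section 2 recalls the existing schemes and Sec. 3 derives the new one. The NNLO corrections and the twist-four term are treated in Secs. 4 and 5. Section 6 collects the input for a data analysis, and Sec. 7 concludes.

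## 2 Radiative corrections in FOPT/LCSR and FAPT/LCSR

We work in the chiral limit, with $a=\alpha_s/4\pi$, $N_T=\sqrt2f_\pi/3$, $\bar y=1-y$ and $Q_y^2=yQ^2+\bar yq^2$. Spacelike virtualities are positive. Factorization and RG invariance give [5]

$$F^{\text{tw-2}}(Q^2,q^2)=N_T\int_0^1dy\,\frac{\Phi(y,Q_y^2)}{Q_y^2},\qquad \Phi(y,\kappa)=\big[1+a(\kappa)\mathcal T^{(1)}+a^2(\kappa)\mathcal T^{(2)}+\dots\big]\otimes\varphi_\pi(\kappa).\tag{1}$$

Here $\kappa$ is a squared scale. The $\overline{\rm MS}$ pion distribution amplitude (DA) is $\varphi_\pi=\sum_{n\ \rm even}b_n\psi_n$, with $\psi_n=6y\bar yC_n^{3/2}(y-\bar y)$ and $b_0=1$. In terms of $D=-\kappa\,d/d\kappa$,

$$Da=\beta_0a^2+\beta_1a^3+\dots,\qquad Db_n=\sum_{j\le n}\gamma_{nj}b_j,\qquad\gamma_{nj}=a\gamma_n\delta_{nj}+a^2\gamma^{(1)}_{nj}+\dots,\tag{2}$$

where $\beta_0=11-\frac23n_f$, $\gamma_n=C_F\big[4S_{n+1}-3-\frac2{(n+1)(n+2)}\big]$ and $S_m=\sum_{i=1}^m1/i$.

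With $\rho(Q^2,s)=\frac1\pi{\rm Im}F(Q^2,-s-i0)$, the sum rule reads [2]

$$F_{\rm LCSR}(Q^2)=\int_{s_0}^\infty\frac{ds}s\,\rho+\frac{k}{m_\rho^2}\int_0^{s_0}ds\,e^{(m_\rho^2-s)/M^2}\rho.\tag{3}$$

Here $s_0\simeq1.5$ GeV$^2$, $M^2$ is the Borel parameter, and $k=k(M^2)$ accounts for the resonance widths [6].

For timelike $q^2$, the scale $Q_y^2$ passes through the Landau region however large $Q^2$ is. The calibrated FAPT scheme therefore replaces $a^\nu$ by an analytic coupling, which at one loop is [8]

$$\mathcal A_\nu(\kappa)=a^\nu(\kappa)-\frac{{\rm Li}_{1-\nu}(\Lambda^2/\kappa)}{\beta_0^\nu\,\Gamma(\nu)}.$$

This replacement has a sizable effect. At $q^2=Q^2$ the scheme gives

$$\frac{Q^2F^{\text{tw-2}}}{N_T}=1-4\mathcal A_1-8\beta_0\mathcal A_2=1-4a-8\beta_0a^2+\frac{12\Lambda^2}{\beta_0Q^2}+\dots,\tag{4}$$

while twist four contributes $-8\delta^2/(9Q^2)$. For $n_f=3$, the extra term thus acts at this point as a shift of $\delta^2$ by $-\frac32\Lambda^2$. For $\Lambda=0.3$ GeV the shift is $-0.135$ GeV$^2$, compared with $\delta^2=0.19\pm0.04$ GeV$^2$ used in [7]. We now show that no such replacement is needed.

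## 3 Radiative corrections using RG summation: CI/LCSR

Each power of $D$ raises the order in $a$. For $f$ analytic at zero, $f(D)$ is therefore defined by its Taylor series, with finitely many terms at each order.

At any fixed order, $\Phi$ is a polynomial in $\ln\kappa$, that is, a finite combination of $u$-derivatives of $\kappa^{-u}$ at $u=0$. It is thus enough to prove linear relations for $\Phi\propto\kappa^{-u}$, where $D=u$. The derivation has three steps.

**1. Partial waves.** Let $\kappa_y=Q_y^2/(y\bar y)$ and

$$\lambda(\kappa,q^2)=[\kappa-(Q+q)^2][\kappa-(Q-q)^2].$$

Define

$$G_{n,u}=(n+2+u)(Q^2-q^2)^n\int_0^1\frac{dy}{\kappa_y^{\,n+1+u}}=(Q^2-q^2)^n\int_{(Q+q)^2}^\infty d\kappa\,\lambda^{1/2}\,\frac{d^2}{d\kappa^2}\,\kappa^{-n-1-u}.\tag{5}$$

The second form follows by partial integration. Indeed, the minimum of $\kappa_y$ is $(Q+q)^2$, and the set $\{y:\kappa_y\le\kappa\}$ is an interval of length $\lambda^{1/2}/\kappa$.

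We expand $(Q_y^2)^{-1-u}$ in the polynomials $C_n^{3/2+u}(\xi)$, with $\xi=y-\bar y$. The Rodrigues formula and $n$ partial integrations give

$$\int_0^1dy\,\frac{(y\bar y)^{1+u}C_n^{3/2+u}(\xi)}{(Q_y^2)^{1+u}}=\frac{(-1)^n(3+2u)_n\,(1+u)}{n!\,(n+1+u)(n+2+u)}\,G_{n,u}.\tag{6}$$

The squared norm of the polynomial with the weight $(y\bar y)^{1+u}$ is

$$\frac{(3+2u)_n\,\Gamma(2+u)^2}{n!\,(2n+3+2u)\,\Gamma(3+2u)}.$$

Dividing by it, we find

$$\frac1{(Q_y^2)^{1+u}}=3\sum_{n\ge0}(-1)^n\mathcal N_n(u)\,C_n^{3/2+u}(\xi)\,G_{n,u},\qquad\mathcal N_n(u)=\frac{2(2n+3+2u)\,\Gamma(2+2u)}{3(n+1+u)(n+2+u)\,\Gamma(1+u)^2}.\tag{7}$$

By (5), the terms are bounded by a power of $n$ times $|(Q-q)/(Q+q)|^n$, uniformly in $y$ and in small complex $u$. For ${\rm Re}\,q>0$, the series may therefore be differentiated in $u$ and integrated over $y$ term by term.

Odd $n$ drop out because $\Phi$ is symmetric. Hence, to all orders, $F^{\text{tw-2}}=\sum_{n\ \rm even}F_n$ with

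$$F_n(Q^2,q^2)=3N_T(Q^2-q^2)^n\int_{(Q+q)^2}^\infty d\kappa\,\lambda^{1/2}\,h_n''(\kappa),\qquad h_n(\kappa)=\frac{B_n(\kappa)}{\kappa^{n+1}},\tag{8}$$

$$B_n(\kappa)=\mathcal N_n(D)\int_0^1dy\;C_n^{3/2+D}(\xi)\,\Phi(y,\kappa).\tag{9}$$

Setting $q^2=0$ gives $Q^2F_n(Q^2,0)=\sqrt2f_\pi B_n(Q^2)$. So (8) reconstructs each doubly virtual wave from its real-photon value.

The amplitudes $B_n$ are independent of the factorization scheme. To see this, put $Q^2=\sigma(1+\omega)$, $q^2=\sigma(1-\omega)$ and expand

$$\sigma F^{\text{tw-2}}=N_T\sum_mf_m(\sigma)\,\omega^m.$$

Equation (1) gives $f_m=\frac{(1+D)_m}{m!}\int dy\,\xi^m\Phi$. Inserting the explicit Gegenbauer polynomial in (9), we get

$$B_n=\mathcal N_n(D)\sum_{m=0,2,\dots}^n\frac{(-1)^{(n-m)/2}\,2^m\,(\frac32+D)_{(n+m)/2}}{\big(\frac{n-m}2\big)!\;(1+D)_m}\,f_m\;\equiv\;\sum_{j\le n}U_{nj}\big(a(\kappa)\big)\,b_j(\kappa).\tag{10}$$

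The matrix $U=1+aU^{(1)}+\dots$ is triangular, because $f_m$ involves only local operators with at most $m$ derivatives.

RG summation now means using in (10) the solutions of (2), at any loop order and including mixing. These solutions are analytic for $|\kappa|>\kappa_L$, $|\arg\kappa|\le\pi$, where $\kappa_L$ bounds the Landau singularities. At one loop $\kappa_L=\Lambda^2$. We assume $\kappa_L<s_0$.

**2. Spectral density.** Take first $Q^2>\kappa_L$. For ${\rm Re}\,q\ge0$ we have

$$|Q+q|^2\ge Q^2+|q|^2,\qquad|Q+q|\ge|Q-q|.$$

Integrating in (8) along the radial ray from $(Q+q)^2$ therefore continues $F_n$ to the whole cut $q^2$ plane without meeting a singularity.

On the two sides of the cut, the rays start at

$$(Q\pm i\sqrt s)^2=W^2e^{\pm i\theta},\qquad W^2=Q^2+s,\qquad\cos\theta=1-2x,\qquad x=\frac s{W^2}.$$

The integrand is the same on both rays and falls like $\kappa^{-n-2}$ up to logarithms. By Cauchy's theorem, their difference equals the integral over the arc $\mathcal C(s)$ given by $\kappa=W^2e^{i\phi}$, $|\phi|\le\theta$. On this arc $\lambda=2W^4e^{i\phi}(\cos\phi-\cos\theta)$, so that

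$$\begin{aligned}\rho_n(Q^2,s)&=3N_TW^{2n}\int_{\mathcal C(s)}\frac{d\kappa}{2\pi i}\,\lambda^{1/2}(\kappa,-s)\,h_n''(\kappa)\\&=\frac{3N_T}{2\pi W^2}\int_{-\theta}^{\theta}d\phi\,\sqrt{2\cos\phi-2\cos\theta}\;e^{-i(n+3/2)\phi}\,\big[(n+1+D)(n+2+D)B_n\big](W^2e^{i\phi}).\end{aligned}\tag{11}$$

For $B_n\propto\kappa^{-u}$ this is the Mehler–Dirichlet integral [17]. The perturbative expansion of (11) is therefore generated to all orders by

$$\rho_n=\frac{N_T}{W^2}\,\Psi_{n+D}(x)\,B_n(\kappa)\Big|_{\kappa=W^2},\qquad\Psi_\nu(x)=3(\nu+1)(\nu+2)\,x\bar x\;{}_2F_1(-\nu,\nu+3;2;x).\tag{12}$$

For even $n$ one has $\Psi_n=\psi_n$, which reproduces the Born density.

**3. Sum rule.** Put $\kappa_0=Q^2+s_0$ and

$$w(s)=\frac{k}{m_\rho^2}\,e^{(m_\rho^2-s)/M^2}-\frac1s.$$

The contribution of the $n$th wave to (3) is

$$\boxed{F_{{\rm LCSR};n}(Q^2)=3N_T\Big\{Q^{2n}\big[h_n(\kappa_0)-s_0h_n'(\kappa_0)\big]+\int_{\mathcal C(s_0)}\frac{d\kappa}{2\pi i}\,K_n(\kappa)\,h_n''(\kappa)\Big\}}\tag{13}$$

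with the coupling-independent kernel

$$K_n(\kappa)=\int_{-(\sqrt\kappa-Q)^2}^{s_0}ds\,(Q^2+s)^n\,w(s)\,\lambda^{1/2}(\kappa,-s).\tag{14}$$

The path in (14) is straight, and the branch of the root at $s=s_0$ is that of (11).

To prove (13), note that by step 2 the wave $F_n$ obeys an unsubtracted dispersion relation. Hence

$$F_{{\rm LCSR};n}=F_n(Q^2,0)+\int_0^{s_0}ds\,w\rho_n.$$

Both this expression and (13) tend to $3N_TQ^{2n}h_n(Q^2)$ as $s_0\to0$, so it suffices to compare their $s_0$-derivatives. The integrand of (13) is analytic along each open half of the arc. The derivative of the braces thus has four parts:

- The upper limit in (14) gives $w(s_0)\rho_n(Q^2,s_0)/(3N_T)$, by (11).
- The moving ends of the arc give zero, since the two limits in (14) coincide there.
- The square bracket gives $-s_0Q^{2n}h_n''(\kappa_0)$.
- The moving midpoint gives $[K_n(\kappa_0-i0)-K_n(\kappa_0+i0)]\,h_n''(\kappa_0)/(2\pi i)$.

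The path in (14) passes below the pole of $w$ for ${\rm Im}\,\kappa>0$ and above it for ${\rm Im}\,\kappa<0$. Since $\lambda^{1/2}(\kappa_0,0)=s_0$, the jump of $K_n$ equals $2\pi i\,s_0Q^{2n}$. The last two parts cancel, which proves (13).

Equation (13) has the following consequences.

*No infrared model is needed.* The coupling enters only at $|\kappa|=Q^2+s_0$. The right-hand side is analytic in $Q>0$ and finite at $Q=0$, so it continues the sum rule uniquely to $Q^2\le\kappa_L$. At fixed order there is no Landau singularity, and the proof holds for all $Q^2>0$. Re-expanding (13) therefore reproduces FOPT/LCSR term by term in this region too.

*No calibration is needed.* For $s\ll Q^2$, Eq. (11) gives $\rho_n=O(s/Q^4)$. Hence

$$Q^2F_{{\rm LCSR};n}=\sqrt2f_\pi B_n(Q^2)+O(s_0/Q^2)\ \longrightarrow\ \sqrt2f_\pi\,\delta_{n0}.$$

*The Borel weight is exact.* In [6,7] it is taken at the Born value of $s$, outside the dispersion integral that defines the effective coupling. In (14) it is integrated in full.

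## 4 The wave amplitudes at NNLO

### 4.1 A selection rule

In a conformal theory, a primary operator of spin $n+1$ and twist $2+2u$, together with its total derivatives, contributes to the TFF a multiple of $G_{n,u}$. For twist two this is the result of [14,15]. We also need twist four, so we give an argument valid for $0\le u<2$.

For a pion of momentum $p$,

$$\langle0|TJ_\mu(z)J_\nu(0)|\pi\rangle=\epsilon_{\mu\nu\alpha\beta}\,z^\alpha p^\beta f(z^2,pz).$$

The function $f$ is fixed by the current components orthogonal to the plane of $z$ and $p$. Under the conformal group of that plane, these components are scalars of dimension three.

Since $p^2=0$, only the members $\partial_+^lO_{+\dots+}$ of the operator family have nonzero matrix elements. They form one collinear multiplet of conformal spin $j=n+2+u$. For two fields of equal weight, the contribution of such a multiplet to the operator product is the primary field integrated between the two points with the weight $(y\bar y)^{j-1}$ [18]. Dimensional analysis then gives

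$$f\propto(z^2)^{u-2}(pz)^n\int_0^1dy\,(y\bar y)^{n+1+u}e^{-iy\,pz}.$$

The Fourier transform turns $(z^2)^{u-2}e^{-iy\,pz}$ into a multiple of $\Gamma(u)(Q_y^2)^{-u}$. The factor $z^\alpha$ supplies one power of $1/Q_y^2$, and each factor $pz$ supplies $(Q^2-q^2)/Q_y^2$. The result is (5). By (6), (9) and orthogonality, it contributes to $B_n$ alone.

Now write $DB_n=\sum_j\Gamma_{nj}B_j$, so that $\Gamma=(DU+U\gamma)U^{-1}$. At the Banks–Zaks fixed point [19],

$$n_f=\tfrac{33}2-\tfrac{321}2a+\dots,$$

the selection rule makes $\Gamma$ diagonal. Perturbative coefficients are polynomials in $n_f$. The off-diagonal entries of $\Gamma$ are therefore divisible by $\beta_0+\beta_1a+\dots$.

### 4.2 All waves

For even $n>j$, the two-loop anomalous dimensions are [14,15]

$$\gamma^{(1)}_{nj}=(\gamma_n-\gamma_j)(X_{nj}+\beta_0Y_{nj}),$$

where, in our normalization,

$$\begin{aligned}Y_{nj}&=\frac{2(2n+3)(j+1)(j+2)}{(n+1)(n+2)(n-j)(n+j+3)},\\X_{nj}&=(\gamma_j-4C_FA_{nj})\,Y_{nj}-\frac{4C_F(2n+3)}{(n+1)(n+2)}\,(A_{nj}-S_{n+1}),\\A_{nj}&=S_{(n+j+2)/2}-S_{(n-j-2)/2}+2S_{n-j-1}-S_{n+1}.\end{aligned}$$

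The $a^2$ coefficient of $\Gamma$ is

$$\Gamma^{(1)}_{nj}=\gamma^{(1)}_{nj}+(\beta_0-\gamma_n+\gamma_j)U^{(1)}_{nj}.$$

For $n>j$ it must vanish at $\beta_0=0$. Since $U^{(1)}$ does not depend on $n_f$, we get

$$U^{(1)}_{nj}=X_{nj},\qquad\Gamma^{(1)}_{nj}=\beta_0\big[X_{nj}+(\gamma_n-\gamma_j)Y_{nj}\big].\tag{15}$$

This is the residual mixing of the conformal scheme of [15].

The diagonal entries follow from the $m=n$ term of (10). Normalized to one at $D=0$, its coefficient is

$$R_n(D)=\frac{\Gamma(2n+4+2D)\,\Gamma(n+2)\,\Gamma(n+3)}{\Gamma(2n+4)\,\Gamma(n+2+D)\,\Gamma(n+3+D)}.$$

The normalized coefficient of $b_n$ in $f_n$ is $c_n=1+ac_n^{(1)}+\dots$, the known $(n+1)$th moment of the nonsinglet $g_1$ coefficient function [14]. Thus

$$U^{(1)}_{nn}=c^{(1)}_n+\gamma_n(2S_{2n+3}-S_{n+1}-S_{n+2}),\qquad\Gamma^{(1)}_{nn}=\gamma^{(1)}_{nn}+\beta_0U^{(1)}_{nn}.\tag{16}$$

Expanding (12), we obtain the complete NNLO spectral density:

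$$\rho_n=\frac{N_T}{W^2}\Big\{\Big[\Psi_\nu+a\gamma_n\,\partial_\nu\Psi_\nu+\frac{a^2}2\gamma_n(\gamma_n+\beta_0)\,\partial_\nu^2\Psi_\nu\Big]B_n+a^2\,\partial_\nu\Psi_\nu\sum_{j\le n}\Gamma^{(1)}_{nj}B_j\Big\}_{\nu=n}+O(a^3).\tag{17}$$

Here $a$ and $B_j$ are taken at $W^2$. The two-loop relation of any $B_n$ to the $\overline{\rm MS}$ moments is the finite sum (10) over Taylor coefficients of the result of [11,12]. We evaluate it below for $n=0$ and $n=2$.

As a check, (15) and (16) give $U^{(1)}_{n0}=-4,\,-\frac{14}9,\,-\frac{22}{45}$ for $n=0,2,4$. These are the Gegenbauer coefficients of the known NLO density $C_F\big[\frac{\pi^2}3-5-\ln^2(\bar x/x)\big]\psi_0(x)$ [3,4].

### 4.3 The two lowest waves

For $n=0$, Eq. (10) reads

$$B_0=\mathcal N_0(D)f_0,\qquad\mathcal N_0(u)=1+\tfrac76u+\big(\zeta_2-\tfrac{11}{12}\big)u^2+\big(\tfrac{19}{24}+\tfrac76\zeta_2-2\zeta_3\big)u^3+\dots\tag{18}$$

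Here $f_0=1-4a+(\frac{44}3-8\beta_0)a^2+\dots$ is the coefficient of the Bjorken sum rule [14,11]. The hypergeometric series gives

$$\partial_\nu\Psi_\nu\big|_{\nu=0}=9x\bar x+6x\bar x\ln\bar x-3x^2.$$

The dominant density is therefore elementary:

$$\frac{W^2\rho_0}{N_T}=6x\bar x\Big[1-4a+\frac{44-38\beta_0}3a^2\Big]-4\beta_0a^2\big[9x\bar x+6x\bar x\ln\bar x-3x^2\big]+O(a^3).\tag{19}$$

For $n=2$, write $f_2-\frac15f_0=\frac{12}{35}(c_2b_2+E)$. Then

$$\begin{aligned}c_2&=1+\tfrac53a+\Big[\tfrac{651811}{5832}-\tfrac{932}9\zeta_3+\tfrac{4369}{432}\big(\beta_0-\tfrac{25}3\big)\Big]a^2,\\E&=-\tfrac{14}9a-\Big[\tfrac{9709}{324}+\tfrac{2275}{648}\big(\beta_0-\tfrac{25}3\big)\Big]a^2.\end{aligned}\tag{20}$$

The values at $\beta_0=\frac{25}3$, that is $n_f=4$, follow from Eqs. (15) and (16) of Ref. [11]. The slopes in $\beta_0$ are derived in the Appendix. Using $Df_0=-4\beta_0a^2+O(a^3)$ in (10), we find

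$$B_2=R_2(D)\Big[c_2b_2+E+\tfrac{77}{30}\beta_0a^2\Big]+O(a^3),\qquad R_2(u)=1+\tfrac{533}{420}u+0.8189\,u^2+\dots\tag{21}$$

The selection rule provides an independent test. At the fixed point, $c_2b_2+E$ must evolve multiplicatively, which requires $E/c_2=\gamma_{20}/\gamma_{22}$. In our normalization the anomalous dimensions of [20] are

$$\begin{aligned}\gamma_{22}&=\tfrac{50}9a+\big(\tfrac{17225}{243}-\tfrac{415}{81}n_f\big)a^2+\dots,\\\gamma_{20}&=\tfrac7{36}\Big[\big(\tfrac{260}9-\tfrac{40}9n_f\big)a^2+\big(\tfrac{49024}{81}-\tfrac{28700}{243}n_f+\tfrac{236}{81}n_f^2\big)a^3+\dots\Big].\end{aligned}\tag{22}$$

Inserting the fixed-point value of $n_f$ in (20) and (22), both ratios equal $-\frac{14}9a+\frac{3661}{1944}a^2+O(a^3)$.

## 5 CI/LCSR for the twist-4 pion TFF

As in [7], we keep the twist-four terms of lowest conformal spin. Their two- and three-particle parts both come from the single operator $\bar q\,g\tilde G_{\mu\nu}\gamma^\nu q$ and its total derivatives. Its matrix element $\delta^2$ obeys $D\delta^2=\frac{32}9a\,\delta^2+\dots$. The Born term [2,3] is exactly one wave:

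$$F^{\text{tw-4}}=-N_T\Big(\frac{50}3+10\Big)\delta^2\int_0^1dy\,\frac{y^2\bar y^2}{Q_y^4}=-\frac{80}9N_T\,\delta^2\,G_{0,1}.\tag{23}$$

The expansion (7) also holds near $u=1$, so radiative corrections to (23) can be decomposed in the same waves. The $n=0$ amplitude is determined by the TFF at $Q^2=q^2$, where only the spin-one operator contributes. It is RG invariant and depends on one scale. It must therefore equal $\delta^2(\kappa)/\kappa$ times a series in $a(\kappa)$ without logarithms.

By the selection rule, this operator feeds no other wave at the fixed point, to any order. In QCD its contributions to $n\ge2$ are thus corrections proportional to the $\beta$ function. Here the omitted higher-spin operators are defined so as to be primary at the fixed point.

Steps 2 and 3 of Sec. 3 used only the analyticity and falloff of $h_n$. Twist four is consequently included in (11) and (13) by the substitution

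$$B_0(\kappa)\to B_0(\kappa)-\frac{80}{27}\,\frac{\delta^2(\mu_0^2)}\kappa\Big[\frac{a(\kappa)}{a(\mu_0^2)}\Big]^{32/(9\beta_0)}\big[1+O(a)\big].\tag{24}$$

This sums the leading logarithms of the two- and three-particle terms together, with no assumption about the latter.

In the $y$ representation, (24) evaluates $\delta^2$ at $Q_y^2/(y\bar y)$. The analogy with (1) would suggest $Q_y^2$ instead. At fixed coupling that choice gives $(y\bar y)^2/(Q_y^2)^{2+\gamma}$ with $\gamma=\frac{32}9a$, whereas the selection rule requires $(y\bar y/Q_y^2)^{2+\gamma}$.

## 6 Input for a phenomenological analysis

For $n_f=3$, the sum rule (13) needs the following input. All decimal numbers are evaluations of the expressions above.

1. **The lowest wave** has no free parameter. With $A=\alpha_s/\pi$, the Bjorken coefficient is [21]
$$f_0=1-A-3.583A^2-20.215A^3-175.7A^4,$$
and $DA=2.25A^2+4A^3+10.06A^4+\dots$. Equation (18) gives
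$$B_0=1-A-6.208A^2-51.07A^3-513A^4+O(A^5).\tag{25}$$

2. **The second wave** follows from (20)–(22):
$$B_2=(1+8.717a+161.5a^2)\,b_2-1.556a-23.13a^2+O(a^3).\tag{26}$$
The coefficient $161.5$ consists of a $\beta_0$ part, $238.8$, and a remainder, $-77.3$. The lattice value $b_2(4\ {\rm GeV}^2)=0.116^{+0.019}_{-0.020}$ [22], with $\alpha_s=0.30$, gives $B_2=0.103$ at NLO and $0.100\pm0.026$ at NNLO.

3. **Higher waves** can be parameterized by $B_n(\mu_0^2)$ and evolved with (15) and (16). Truncating the $B_n$ defines a different DA model from truncating the $b_n$.

4. **Twist four** enters through (24). The twist-six term of [3] is not treated here and has to be added as before.

The role of the scale $\kappa_0$ is visible in the hard part of the lowest wave. Integrating (19), with $\bar x_s=Q^2/\kappa_0$, we get

$$Q^2\int_{s_0}^\infty\frac{ds}s\,\rho_0=\sqrt2f_\pi\Big\{\bar x_s^2B_0(\kappa_0)+4\beta_0a^2(\kappa_0)\,\bar x_s\big(1-\bar x_s-\bar x_s\ln\bar x_s\big)\Big\}+O(a^3).\tag{27}$$

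Neither the coupling nor the coefficients blow up as $Q^2\to0$. An expansion in $a(Q^2)$ would instead produce powers of $\ln(\kappa_0/Q^2)$ that the sum rule does not contain.

Three limits of these results should be kept in mind:

- Finiteness at $Q^2\to0$ does not make the LCSR accurate there, because the hadronic structure of the second photon is not included.
- The statement about scales holds wave by wave. The coefficients of $U$ contain powers of $\ln n$, so it is not uniform in $n$.
- The coefficients in (25) grow quickly. RG summation does not remove the renormalon ambiguity, which belongs to the definition of $\delta^2$.

In view of the last point and of (4), the parameters fitted in [6,7] cannot be carried over unchanged. We have not refitted them and make no claim of a better $\chi^2$.

## 7 Conclusions

We have shown that RG summation in the LCSR for the $\gamma^*\gamma\to\pi^0$ TFF can be carried out with the ordinary QCD coupling at any loop order. Each wave is given by Eq. (13), which probes the coupling only at $|\kappa|=Q^2+s_0$. Calibration is unnecessary, and the power terms introduced by analytic couplings are absent.

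The spectral density is now complete at NNLO, Eq. (17), and its dominant wave is known through four loops. The twist-four summation assumed in [7] is replaced by the derived result (24). These formulas provide the perturbative input for a new fit of $b_2$ and $\delta^2$ to the BESIII data.

## Appendix: the $\beta_0$ terms in Eq. (20)

The $\beta_0$ part of $\mathcal T^{(2)}(y',y)$ is [15,4]

$$\mathcal T^{(2)}_\beta=2C_F\Big\{\Big[\tfrac{29}{12}v^a+\dot v^a-\tfrac{209}{36}v-\tfrac73\dot v-\tfrac14\ddot v+\tfrac{19}6g+\dot g\Big]_+-3\delta(y'-y)\Big\}.$$

For $t=y'/y<1$,

$$v^a=t^{1+\varepsilon},\qquad v=t^{1+\varepsilon}\Big(1+\frac1{y-y'}\Big),\qquad g=-\frac{\ln\bar t}{y-y'},\qquad\dot g=\frac{{\rm Li}_2(\bar t)-\zeta_2-\frac12\ln^2\bar t}{y-y'}.$$

Mirror terms with $y\to\bar y$, $y'\to\bar y'$ are understood. Dots on $v$ and $v^a$ denote $\varepsilon$-derivatives, and $\varepsilon$ is set to zero afterwards.

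For each kernel $V$, define $d$ and $e$ by

$$\int_0^1dy'\,[V]_+\,y'\bar y'=e+d\,\big(y\bar y-\tfrac15\big).$$

Direct integration gives two rules:

- For $V=\chi(t)/(y-y')$, one has $d=-2(\chi_0+\chi_1)$ and $e=(3\chi_1-2\chi_0)/5$, where $\chi_m=\int_0^1dt\,t^m\chi$.
- For $V=\chi(t)$, one has $d=-(l_0+3l_1)$ and $e=(2l_1-l_0)/5$, where $l_m=\int_0^1dt\,t^m\bar t\chi$.

The resulting values are:

| | $v^a$ | $\dot v^a$ | $v$ | $\dot v$ | $\ddot v$ | $g$ | $\dot g$ |
|---|---|---|---|---|---|---|---|
| $d$ | $-\frac5{12}$ | $\frac{41}{144}$ | $-\frac{25}{12}$ | $\frac{145}{144}$ | $-\frac{823}{864}$ | $-\frac72$ | $7$ |
| $e$ | $0$ | $\frac1{120}$ | $0$ | $\frac1{24}$ | $-\frac{53}{720}$ | $\frac1{20}$ | $-\frac1{10}$ |

Since $\xi^2-\frac15=-4(y\bar y-\frac15)$, the $\beta_0a^2$ term of $\int dy\,(\xi^2-\frac15)\Phi$ is

$$\tfrac{12}{35}\cdot\tfrac{2509}{432}\,b_2+\tfrac7{54}.$$

Next, $f_2=(1+\frac32D+\frac12D^2)\int dy\,\xi^2\Phi$, where

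$$\int dy\,\xi^2\Phi=\tfrac15-\tfrac43a+\tfrac{12}{35}\big(1-\tfrac{20}3a\big)b_2+O(a^2).$$

By (22), the $\beta_0$ parts of $\gamma^{(1)}_{22}$ and $\gamma^{(1)}_{20}$ are $\frac{415}{54}\beta_0$ and $\frac{35}{27}\beta_0$. The derivatives therefore add $\frac{12}{35}\cdot\frac{155}{36}b_2-\frac43$. The total is $\frac{12}{35}\big(\frac{4369}{432}b_2-\frac{2275}{648}\big)$, as used in (20).
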